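\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Poi}{Poi}
\title[Dice enterprises with arbitrarily many faces]{Dice enterprises with
arbitrarily many faces: the price of exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
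A dice enterprise converts independent samples from an unknown distribution
$p$ into a coin of bias exactly $f(p)$. We determine how much more this costs
than approximate simulation when the sample space is arbitrary and $f$ is
bounded away from $0$ and $1$. If $n$ rolls simulate $f$ with error
$O(n^{-a})$, then $f$ has an exact enterprise whose number of rolls has
uniform tail $O(n^{-q})$ for every $q<q_*(a)$, where $q_*$ is explicit and
optimal. The threshold for a uniformly bounded expected number of rolls is
$a=8/5$. For unbiased estimation with bounded variance and bounded expected
cost it is $a=2/3$. Approximation by polynomials of degree $k$ with error
$O(k^{-s})$ gives tail exponent $s/3$; this too is optimal, although the
exponent is $s/2$ in each fixed dimension. For every $f$, oblivious and
adaptive enterprises have the same supremum of attainable exponents.
\end{abstract}
\maketitle

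\section{Introduction and main results}

Given samples from an unknown distribution $p$, it is often easy to produce a
coin whose bias is close to $f(p)$: estimate $p$ and substitute. The theory
of \emph{Bernoulli factories} and \emph{dice enterprises}
\cite{keane,morina} asks for the bias $f(p)$ itself, at the expense of a
random number $N$ of samples. The basic quantitative question is how much
this exactness costs.

For a die with a fixed finite number of faces, Taylor~\cite{taylor} proved
that the uniform tail $\PP_p(N>n)=O(n^{-q})$ is attainable exactly when $f$
is approximable by polynomials of degree $k$ with error $O(k^{-2q})$. It
follows that exactness costs nothing in the exponent: an $n$-roll procedure
with error $O(n^{-a})$ yields every tail exponent $q<a$. The constants depend
on the number of faces, however, so this says nothing about samples from a
general distribution. We find the laws that hold without any restriction on
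the sample space. Their exponents are different, and we prove them optimal.

\subsection*{Setting}
Let $\X$ be a measurable space and $\Delta(\X)$ the set of all probability
measures on it. A \emph{roll} is a sample from $p\in\Delta(\X)$. An
\emph{enterprise} for $f:\Delta(\X)\to[0,1]$ uses auxiliary randomness and an
almost surely finite number $N$ of independent rolls to output
$Y\in\{0,1\}$ with $\PP_p(Y=1)=f(p)$ for all $p$. It is \emph{oblivious} if
$N$ is chosen before the first roll. It \emph{has tail exponent $q$} if
$\sup_p\PP_p(N>n)=O((1+n)^{-q})$. We say that $f$ \emph{has a margin} if its
values lie in $[\epsilon,1-\epsilon]$ for some $\epsilon>0$.

A \emph{kernel of order $n$} is a bounded measurable $c:\X^n\to\mathbb R$.
Its mean $\Pi_c(p)=\E_p\,c(X_1,\ldots,X_n)$ is a \emph{polynomial of degree
at most $n$}; for finite $\X$ this is the usual notion. Put
\[
E_n(f)=\inf_c\norm{f-\Pi_c},\qquad
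\bias_n(f)=\inf_{0\leq c\leq1}\norm{f-\Pi_c},
\]
where $c$ ranges over kernels of order $n$. Thus $\bias_n(f)$ is the least
uniform error of an approximate simulation with $n$ rolls. For $a>0$ define
\begin{equation}\label{qstar}
\beta(a)=\max_{t\in\{3,4,\ldots\}}\frac{\min\{2a,\,t-2\}}{t},
\qquad q_*(a)=\frac{a}{1+\beta(a)}.
\end{equation}
The maximum is attained at $t=\lfloor2a\rfloor+2$ or $t=\lceil2a\rceil+2$.
The function $q_*$ is continuous and strictly increasing, and
$q_*(a)=a(a+1)/(2a+1)$ when $2a$ is an integer.

\emph{Conventions.} We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$
for bounds in both directions. Constants may depend on fixed exponents, on
the margin, and on constants in the hypotheses. They never depend on $\X$
or $p$.

\begin{theorem}[The price of exactness]\label{main}
Let $a>0$.
\begin{enumerate}
\item[(i)] If $f:\Delta(\X)\to(0,1)$ has a margin and
$\bias_n(f)=O(n^{-a})$, then for every $q<q_*(a)$ it has an oblivious
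enterprise with tail exponent $q$.
\item[(ii)] For every $q>q_*(a)$ there is $f:\Delta(\mathbb N)\to[1/4,3/4]$
with $\bias_n(f)=O(n^{-a})$ for which no enterprise has tail exponent $q$.
\end{enumerate}
\end{theorem}

Part (i) assumes no smoothness of $f$, no variance bound, and no relation
between the approximate procedures for different $n$. Since $q_*(8/5)=1$ and
$q_*(2/3)=1/2$, we obtain two thresholds. An \emph{unbiased estimator} is
defined like an enterprise, except that its output $Z$ is real, with
$\E_pZ=f(p)$.

\begin{corollary}[Finite expected cost]\label{thresholds}
Consider functions $f$ with a margin and $\bias_n(f)=O(n^{-a})$.
\begin{enumerate}
\item[(i)] If $a>8/5$, every such $f$ has an enterprise with
$\sup_p\E_pN<\infty$. If $a<8/5$, some such $f$ has none.
\item[(ii)] If $a>2/3$, every such $f$ has an unbiased estimator with
$\sup_p\E_p(Z^2+N)<\infty$. If $a<2/3$, some such $f$ has none.
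\end{enumerate}
\end{corollary}

We do not decide the endpoint cases $q=q_*(a)$, $a=8/5$ and $a=2/3$.

\begin{example}
Suppose $\bias_n(f)=O(1/n)$, the usual order for substitution into a smooth
function. On a fixed finite die this gives every tail exponent below $1$. In
general it gives every exponent below $q_*(1)=2/3$, and no exponent above it.
So a first-order bias can always be removed with bounded variance and
expected cost, but not always by a coin with bounded expected cost. A
second-order bias can be removed in both senses, since $q_*(2)=6/5$.
\end{example}

\subsection*{Polynomial and strong approximation}
The quadratic relation between degree and rolls in~\cite{taylor} becomes
cubic.

\begin{theorem}[Cubic law]\label{cubic}
Let $s>0$.
\begin{enumerate}
\item[(i)] If $f:\Delta(\X)\to(0,1)$ has a margin and $E_k(f)=O(k^{-s})$,
then it has an oblivious enterprise with tail exponent $s/3$.
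\item[(ii)] For every $q>s/3$ there is $f:\Delta(\mathbb N)\to[1/4,3/4]$ with
$E_k(f)=O(k^{-s})$ for which no enterprise has tail exponent $q$.
\end{enumerate}
\end{theorem}

The next result characterizes the attainable exponents of an individual $f$.
It shows that small corrections in mean absolute value are all that an exact
simulation requires.

\begin{theorem}[Strong approximation]\label{strong}
Let $q>0$ and let $f:\Delta(\X)\to(0,1)$ have a margin. The following are
equivalent:
\begin{enumerate}
\item[(i)] For every $q'\in(0,q)$, some enterprise for $f$ has tail exponent
$q'$.
\item[(ii)] For every $q'\in(0,q)$, some oblivious enterprise for $f$ has
tail exponent $q'$.
\item[(iii)] For every $q'\in(0,q)$ there are $A>0$ and kernels $c_j$ of
order $2^j$ such that
\[
f=\sum_{j\geq0}\Pi_{c_j},\qquad
\sup_p\E_p|c_j|=O(2^{-q'j}),\qquad \norm{c_j}=O(2^{Aj}).
\]
\end{enumerate}
\end{theorem}

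\subsection*{Relation to earlier work}
Simulation rates for one coin were tied to approximation and smoothness by
Nacu and Peres~\cite{nacu} and by Holtz, Nazarov, and Peres~\cite{holtz}.
Existence for finitely many coins was characterized by Paes Leme and
Schneider~\cite{multi}. The closest work is~\cite{taylor}, from which we take
the scheme of inverting the Bernstein operator and mixing signed corrections.
The finite-dimensional statement about bias quoted above follows from
Lemma~4.2 and Theorem~1.1 there. Paes Leme and Niazadeh~\cite{combinatorial}
obtain costs polynomial in the dimension for rounding in polytopes. Like us,
they truncate an unbiased estimator and then restore a rare residual.

Randomized debiasing, as in Rhee and Glynn~\cite{rhee} and Blanchet, Glynn,
and Pei~\cite{blanchet}, starts from a coupling under which successive
approximations are close in mean square. Jacob and Thiery~\cite{jacob} study
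when an unbiased estimator can be kept nonnegative. Here only the bias is
given. We construct the coupling and determine how good it can be.

The exponent $3$ appears in Zhandry's small-range lemma~\cite{zhandry} and in
Chailloux's bound for permutation-invariant functions~\cite{chailloux}.
Zhandry's lemma and the Neumann series of~\cite{taylor} would also give
Theorem~\ref{cubic}(i); the new part of that theorem is (ii). The dual form
of Lemma~\ref{inversion} concerns signed mixing measures for exchangeable
laws, studied by Janson~\cite{janson}. Huang, Li, Ye, and Zheng~\cite{huang}
recently made Chailloux's bound quadratic for quantum algorithms.
Corollary~\ref{degree} shows that no such improvement holds for polynomials.

Proposition~\ref{flatten} is in the spirit of global
hypercontractivity~\cite{kllm}. In the lower bounds, the sampling threshold
$r^{1-1/t}$ for a form of degree $t$ is familiar from the Forrelation
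problem~\cite{aaronson,bansal}. Random tensors were used to separate
polynomials from quantum algorithms in~\cite{briet}, and our second-moment
calculation resembles the one for spiked tensors~\cite{montanari}. The main
new ingredients are Proposition~\ref{level}, which bounds the orthogonal
components of a kernel by the size of its mean, and the polynomials of
Lemma~\ref{hard}, which match that bound.

\subsection*{Outline}
Section~\ref{model} proves Theorem~\ref{cubic}(i), Section~\ref{flat} proves
Theorem~\ref{strong}, and Section~\ref{weak} proves Theorem~\ref{main}(i).
Section~\ref{lower} contains both lower bounds, and
Section~\ref{consequences} derives the corollaries.

\section{The model and kernel representations}\label{model}

Formally, the auxiliary randomness is a uniform variable $\omega\in[0,1]$,
independent of the rolls. The count $N$ is a stopping time for the filtration
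$\sigma(\omega,X_1,\ldots,X_n)$, and $Y$ is measurable at time $N$. The
enterprise is oblivious if $N$ is a function of $\omega$. Our constructions
use $\omega$ only for a draw from a countable distribution and a coin of known
bias, so finitely many fair coin flips suffice almost surely. As
in~\cite{taylor}, computation is not charged.

A kernel may be regarded as a kernel of any larger order. If $c$ has order
$n\leq M$, let $U_Mc$ be the average of $c(X_{i_1},\ldots,X_{i_n})$ over all
tuples of distinct indices in $[M]=\{1,\ldots,M\}$. It has the same mean as
$c$, and $\E_p(U_Mc)^2$ is nonincreasing in $M$ by Jensen's inequality. For
finite $\X$, its values are the degree-$M$ Bernstein coefficients of $\Pi_c$.

\begin{lemma}[Dimension-free inversion]\label{inversion}
If $P$ has degree at most $k$ and $n\geq k\geq1$, then $P=\Pi_c$ for a kernel
$c$ of order $n$ with $\norm c\leq\exp\bigl(2\sqrt{k^3/n}\bigr)\norm P$.
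\end{lemma}

\begin{proof}
Write $P=\Pi_h$ with $h$ of order $k$, put $c=U_nh$, and fix
$x_1,\ldots,x_n$. For $y>0$, let $(W_1,\ldots,W_n)$ be Dirichlet with all
parameters $1/(ny)$. The formula for Dirichlet moments gives
\[
R(y):=\E\,P\Bigl(\sum_iW_i\delta_{x_i}\Bigr)
=\sum_{i_1,\ldots,i_k}h(x_{i_1},\ldots,x_{i_k})
\prod_{j=1}^k\frac{1/n+m_jy}{1+(j-1)y},
\]
where $m_j=\#\{l<j:i_l=i_j\}$. So $R$ is rational, bounded at infinity, and
bounded by $\norm P$ on $[0,\infty)$. At $y=-1/n$ the terms with a repeated
index vanish, and $R(-1/n)=c(x_1,\ldots,x_n)$. The function
\[
w\longmapsto R(-w^2)\prod_{j=1}^{k-1}\frac{1-w\sqrt j}{1+w\sqrt j}
\]
is bounded and analytic for $\operatorname{Re}w\geq0$, and its modulus on the
imaginary axis is at most $\norm P$. The maximum principle at $w=n^{-1/2}$
gives $|c(x)|\leq\norm P\exp\sum_{j<k}\varphi(\sqrt{j/n})$, where
$\varphi(u)=\log\frac{1+u}{1-u}$. Since $\varphi$ is convex and increasing on
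$[0,1)$ with $\varphi(0)=0$, the sum is at most
$\sqrt{k/n}\cdot k\int_0^1\varphi(\sqrt u)\,du=2\sqrt{k^3/n}$.
\end{proof}

The following mixture is that of \cite[Lemma~3.2]{taylor}.

\begin{lemma}[Mixing]\label{mix}
Suppose $f$ has a margin and $f=\sum_i\Pi_{d_i}$, where $d_i$ has order
$n_i\geq1$ and $\sum_{i:\,n_i>n}\norm{d_i}=O((1+n)^{-q})$ for $n\geq0$. Then
$f$ has an oblivious enterprise with tail exponent $q$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the margin, and choose $k\geq1$ with
$\Gamma:=\sum_{n_i>k}\norm{d_i}\leq\epsilon/4$. The polynomial
$\sum_{n_i\leq k}\Pi_{d_i}-\frac12$ has degree at most $k$ and norm at most
$\frac12-\frac{3\epsilon}4$. By Lemma~\ref{inversion} it has a kernel $d$, of
order depending only on $k$ and $\epsilon$, with $\norm d\leq\frac12-\Gamma$.
With probability $1-2\Gamma$, evaluate $d$ on the rolls and output $1$ with
probability $\frac12+d/(1-2\Gamma)$. For each $i$ with $n_i>k$, with
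probability $2\norm{d_i}$, evaluate $d_i$ and output $1$ with probability
$\frac12+d_i/(2\norm{d_i})$. The output has mean $f$, and the tail bound is
the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}(i)]
Choose $R_j$ of degree at most $2^j$ with $\norm{f-R_j}\lesssim2^{-sj}$. By
Lemma~\ref{inversion}, $R_j-R_{j-1}$ has a kernel of order $8^j$ and norm
$O(2^{-sj})$. Apply Lemma~\ref{mix} to $f=R_0+\sum_{j\geq1}(R_j-R_{j-1})$.
\end{proof}

\section{From strong approximation to an oblivious enterprise}\label{flat}

Lemma~\ref{mix} needs kernels that are uniformly small. We now obtain them
from kernels that are small only on average. The tool is the Rosenthal
inequality for U-statistics, which follows from \cite[Section~2]{glz} and
decoupling~\cite{delapena}. Let $g$ be a symmetric kernel of order $t$ whose
$p$-integral in each variable vanishes. Then, for $m\geq2$ and $M\geq t$,
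\begin{equation}\label{rosenthal}
\Bigl\|\sum_{I\subseteq[M],\,|I|=t}g(X_I)\Bigr\|_m
\leq C_{t,m}\sum_{i=0}^tM^{i/m+(t-i)/2}
\sup_{y\in\X^i}\|g(y,\cdot)\|_2,
\end{equation}
with all norms taken under product powers of $p$.

\begin{proposition}[Flattening]\label{flatten}
Fix $A,\eta>0$. Let $c$ be a kernel of order $n$ with $\norm c\leq n^A$ and
$\sup_p\E_p|c|\leq\delta$, where $\delta\geq n^{-A}$. Then there is a kernel
$c'$ of order $M=\lceil n^{1+\eta}\rceil$ with
\[
\norm{c'}\lesssim n^\eta\delta,\qquad
\norm{\Pi_c-\Pi_{c'}}\lesssim n^{-A}.
\]
\end{proposition}

\begin{proof}
For bounded $n$ take $c'=0$, so assume that $n$ is large. Put
$h=n^{-A}U_n|c|$ and $\theta=n^{-A}\delta\geq n^{-2A}$. Then $h$ is
symmetric, $0\leq h\leq1$, and $\norm{\Pi_h}\leq\theta$. It suffices to prove
\begin{equation}\label{tailU}
\PP_p(U_Mh>2n^\eta\theta)\lesssim n^{-2A},
\end{equation}
since we may then take $c'=U_Mc\cdot\one\{|U_Mc|\leq2n^\eta\delta\}$. Fix
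$p$, an integer $t_0\geq6A/\eta$, and a large $m$ to be chosen later.

\emph{Restrictions.} For $x\in\X^j$ with $j\leq t_0$, put $h_x=h(x,\cdot)$.
In $n$ rolls of the mixture $(1-j/n)p+n^{-1}\sum_i\delta_{x_i}$, with
probability bounded below, each of the $j$ point-mass components is used
exactly once. Since $h\geq0$ and $\Pi_h\leq\theta$ at this mixture, we get
$\E_ph_x\lesssim\theta$.

\emph{Low-order components.} The Hoeffding kernels of $h_x$ are
\[
g_u^x(y_1,\ldots,y_u)=\int h_x\,
d(\delta_{y_1}-p)\cdots d(\delta_{y_u}-p)\,dp^{\otimes(n-j-u)}.
\]
Let $a_u$ be the supremum of $n^{u/2}\|g_u^x\|_2$ over $x\in\X^j$ with
$j+u\leq t_0$. It is finite, and $a_0\lesssim\theta$. For $y\in\X^i$, the
function $g_u^x(y,\cdot)$ is a signed sum of $2^i$ averages of functions
$g_{u-i}^{(x,y')}$ with $y'\in\X^i$. Hence
\begin{equation}\label{restricted}
\|g_u^x(y,\cdot)\|_2\leq2^in^{-(u-i)/2}a_{u-i}.
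\end{equation}
The sum $Z=\sum_{I\subseteq[n-j],\,|I|=u}g_u^x(X_I)$ is an orthogonal
projection of $h_x$, and $\|Z\|_2\asymp n^{u/2}\|g_u^x\|_2$. By H\"older's
inequality, \eqref{rosenthal}, and \eqref{restricted},
\[
\|Z\|_2^2=\E_p[h_xZ]\lesssim\theta^{1-1/m}\|Z\|_m
\lesssim\theta^{1-1/m}\Bigl(a_u+n^{t_0/m}\max_{v<u}a_v\Bigr).
\]
Taking the supremum over $x$ gives
$a_u\lesssim\theta^{1-1/m}+n^{t_0/m}\max_{v<u}a_v$. By induction,
$a_u\lesssim\theta n^{(2A+t_0^2)/m}$ for all $u\leq t_0$.

\emph{Averaging.} Writing $g_t$ for the Hoeffding kernels of $h$, we have
\[
U_Mh=\sum_{t=0}^n\binom nt\binom Mt^{-1}
\sum_{I\subseteq[M],\,|I|=t}g_t(X_I),
\qquad \binom nt\binom Mt^{-1}\leq\Bigl(\frac nM\Bigr)^t.
\]
By \eqref{rosenthal} and \eqref{restricted}, the terms with $t\leq t_0$ have
total $L^m$ norm $O(M^{t_0/m}\max_ua_u)$. This is $O(n^{\eta/2}\theta)$ when
$m$ is large. By orthogonality and $\|h\|_2\leq1$, the other terms have total
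squared $L^2$ norm at most $(n/M)^{t_0}\leq n^{-6A}$. Markov's inequality
bounds the left side of \eqref{tailU} by
$O(n^{-\eta m/2})+n^{-6A}\theta^{-2}$, which is $O(n^{-2A})$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Clearly (ii) implies (i). Given (i), let $c_j$ be the conditional
probability, given the first $2^j$ rolls, that $Y=1$ and
$2^{j-1}<N\leq2^j$; for $j=0$ use $N\leq1$. These kernels satisfy (iii).

Assume (iii), fix $0<\eta<q'<q$, and enlarge $A$ so that
$A\geq3(1+\eta)q'$ and Proposition~\ref{flatten} applies to each $c_j$ with
$j\geq1$. We obtain $\Pi_{c_j}=\Pi_{c_j'}+R_j$, where $c_j'$ has order
$M_j\asymp2^{(1+\eta)j}$ and norm $O(2^{-(q'-\eta)j})$. The residual $R_j$ is
a polynomial of degree at most $M_j$ and norm $O(2^{-Aj})$. By
Lemma~\ref{inversion}, it has a kernel of order $M_j^3$ and norm
$O(M_j^{-3q'})$. Lemma~\ref{mix} now gives an oblivious enterprise with tail
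exponent $(q'-\eta)/(1+\eta)$, which can be made arbitrarily close to $q$.
\end{proof}

\section{From bias to strong approximation}\label{weak}

The difference of two approximate procedures is a bounded kernel whose mean
is small for every $p$. The kernel itself need not be small. We show that its
low-order components are, so that averaging over somewhat more rolls makes
the whole kernel small.

\subsection{Poisson transforms}
Let $\Y$ be finite, and let $(e_x)$ be the standard basis of $\mathbb C^\Y$.
For $\lambda\in\mathbb C^\Y$, let $\Poi(\lambda)$ be the complex measure on
$\mathbb N_0^\Y$ with weights
$\prod_xe^{-\lambda_x}\lambda_x^{\xi_x}/\xi_x!$. Then
$\Poi(\lambda+\mu)=\Poi(\lambda)*\Poi(\mu)$. The \emph{transform} of a
bounded function $c$ is the entire function
$F(\lambda)=\int c\,d\Poi(\lambda)$. Its partial derivative $\partial_xF$ is
the transform of $c(\cdot+e_x)-c$.

For $\lambda\geq0$, let $|\lambda|$ be the total mass, and let
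$\langle\cdot,\cdot\rangle_\lambda$ and $\|\cdot\|_\lambda$ refer to
$L^2(\lambda^{\otimes t})$. We regard the array $\partial^tF(\lambda)$ of
derivatives of order $t$ as a function on $\Y^t$. The density
$\mathcal E_h$ of $\Poi((1+h)\lambda)$ with respect to $\Poi(\lambda)$
satisfies the first identity below, by direct calculation. The second is
Parseval's identity for Charlier polynomials; see \cite{last}.
\begin{equation}\label{fock}
\int\mathcal E_h\overline{\mathcal E_{h'}}\,d\Poi(\lambda)
=e^{\langle h,h'\rangle_\lambda},\qquad
\int c^2\,d\Poi(\lambda)
=\sum_{t\geq0}\frac{\|\partial^tF(\lambda)\|_\lambda^2}{t!}.
\end{equation}

\begin{lemma}\label{markov}
If $\phi$ is entire, $|\phi|\leq B$ on $\{|z|\leq2\}$, and
$|\phi|\leq\delta$ on $[0,1/2]$, then
$|\phi'(0)|\lesssim\delta\log^2(2+B/\delta)$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, the Taylor polynomial of degree
$d=\lceil\log_2(2+B/\delta)\rceil$ is bounded by $2\delta$ on $[0,1/2]$.
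Markov's polynomial inequality bounds its derivative at $0$ by $8d^2\delta$.
\end{proof}

\begin{proposition}[Small means have small components]\label{level}
Let $F$ be the transform of a function bounded by $1$, and suppose
$|F|\leq\delta$ on $[0,\infty)^\Y$. Let $\lambda\geq0$ and $\ell\geq2$, with
$|\Y|$, $|\lambda|$, and $1/\delta$ all at most $e^\ell$. For every $t\geq0$
there is $C_t$, depending only on $t$, such that
\[
\|\partial^tF(\lambda)\|_\lambda
\leq C_t\ell^{C_t}\,\delta\,|\lambda|^{\max\{t-2,0\}/2}.
\]
\end{proposition}

\begin{proof}
Write $A\lessapprox B$ for $A\leq C\ell^CB$, with $C$ depending only on $t$.
The case $t=0$ is the hypothesis.

\emph{Step 1: first derivatives.} For any $\mu\geq0$, the function
$z\mapsto F(\mu+ze_x)$ is bounded by $e^{2|z|}$. Lemma~\ref{markov} gives
$|\partial_xF|\lessapprox\delta$ on the whole orthant. Thus $\partial_xF/2$
satisfies the hypotheses of the proposition with some
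$\delta'\lessapprox\delta$, and every estimate for $F$ also holds for its
derivatives of bounded order.

Next let $\kappa$ be the larger of $\|\partial F(\lambda)\|_\lambda$ and
$\max_x|\partial_xF(\lambda)|$. If $\kappa>0$, put
$h=\partial F(\lambda)/\kappa$ and $\phi(z)=F((1+zh)\lambda)$. Then
$|\phi|\leq\delta$ on $[0,1]$, and $|\phi(z)|\leq e^{|z|^2/2}$ by
\eqref{fock}. Hence
$\|\partial F(\lambda)\|_\lambda^2/\kappa=\phi'(0)\lessapprox\delta$, which
proves the case $t=1$. For the Hessian $D=\partial^2F(\lambda)$, we conclude
that
\begin{equation}\label{rows}
\max_{x,y}|D(x,y)|\lessapprox\delta,\qquad
\max_x\|D(x,\cdot)\|_\lambda\lessapprox\delta.
\end{equation}

\emph{Step 2: Gaussian directions.} We claim that, for every positive
semidefinite matrix $\Sigma$,
\begin{equation}\label{gauss}
\max_x\Sigma_{xx}\leq1\ \text{ and }\ \|\Sigma\|_\lambda\leq1
\quad\Longrightarrow\quad
|\langle\Sigma,D\rangle_\lambda|\lessapprox\delta.
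\end{equation}
Let $g$ be a centered Gaussian vector with covariance $\Sigma/(20\ell)$. The
event $\Omega=\{\max_x|g_x|\leq1\}$ fails with probability at most
$2e^{-9\ell}$. The function
\[
\phi(z)=\E\bigl[\one_\Omega F((1+\sqrt z\,g)\lambda)\bigr]
\]
is entire, by the symmetry $g\mapsto-g$, and $|\phi|\leq\delta$ on $[0,1]$.
Let $(g',\Omega')$ be an independent copy of $(g,\Omega)$, and let $\sigma_i$
be the eigenvalues of the covariance operator on $L^2(\lambda)$, so that
$\sum_i\sigma_i^2\leq1/400$. For $|z|\leq2$, the Cauchy--Schwarz inequality
and \eqref{fock} give
\[
|\phi(z)|^2\leq\E\bigl[\one_\Omega\one_{\Omega'}
e^{|z|\langle g,g'\rangle_\lambda}\bigr]
\leq\E\,e^{|z|\langle g,g'\rangle_\lambda}
=\prod_i(1-|z|^2\sigma_i^2)^{-1/2}\leq2.
\]
So $2\phi'(0)=\E[\one_\Omega\langle g\otimes g,D\rangle_\lambda]$ is
$\lessapprox\delta$ in absolute value. Since $|D|\leq4$, removing
$\one_\Omega$ changes it by
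$O(|\lambda|^2\PP(\Omega^c)^{1/2})=O(\delta)$. This proves \eqref{gauss}.

\emph{Step 3: passing to atoms.} The positive and negative parts of $D$ may
have diagonals too large for \eqref{gauss}. We overcome this by first moving
mass onto random atoms of a suitable size. Let $1/(2|\lambda|)\leq w\leq1$,
and let $S\subseteq\Y$ have $\lambda(S)\leq2/w$. Suppose $J(x,y)$ vanishes
for $y\notin S$, and
\begin{equation}\label{block}
|J|\leq1,\qquad \|J(x,\cdot)\|_\lambda^2\leq w,\qquad
\|J(\cdot,y)\|_\lambda^2\leq w\qquad(x,y\in\Y).
\end{equation}
We claim that $|\langle J,D\rangle_\lambda|\lessapprox\delta$.

If $\lambda(S)\leq1$, this follows from \eqref{rows} by Cauchy--Schwarz in
$x$. Otherwise put $r=\lceil\lambda(S)/w\rceil\leq4|\lambda|^2$ and
$v=\lambda(S)/r$, so that $w/2\leq v\leq w$ and $rv^2\leq rvw\leq2$. Draw
$y_1,\ldots,y_r$ independently from $\pi=\one_S\lambda/\lambda(S)$, and put
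\[
\lambda_z=\lambda+zv\sum_{j=1}^r(e_{y_j}-\pi),\qquad
\Xi(z)=zv\sum_{x,j}(1-z\one_S(x))\lambda_x\,J(x,y_j)\,
\partial_x\partial_{y_j}F(\lambda_z).
\]
The entire function $\phi=\E\,\Xi$ has $\phi'(0)=\langle J,D\rangle_\lambda$.
We verify the two hypotheses of Lemma~\ref{markov}.

First let $|z|\leq2$. The vector $\mu_j=zv(e_{y_j}-\pi)$ has coordinate sum
zero. Regarding it as a measure on the unit vectors, we have
$\Poi(\mu_j)=\sum_k\mu_j^{*k}/k!$. Since $\mu_j$ has total variation at most
$4v$ and $\E\mu_j=0$, the total variations of $\Poi(\mu_j)$ and
$\E\Poi(\mu_j)$ are at most $e^4$ and $e^{4v}-4v=1+O(v^2)$, respectively. By
independence, $\E[\Poi(\lambda_z)\mid y_j]$ has total variation at most
$e^{4+O(rv^2)}=O(1)$. Therefore $|\phi(z)|\lesssim|\lambda|^2$.

Now let $0\leq z\leq1/2$. For each $x$, the sum $\sum_jJ(x,y_j)^2$ has
independent terms in $[0,1]$ and mean at most $w/v\leq2$. By a Chernoff
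bound, all these sums are at most $5\ell$ outside an event of probability
$O(e^{-4\ell})$. That event contributes $O(\delta)$ to $\phi(z)$, because
$|\Xi(z)|\leq4|\lambda|^2$. Fix a sample outside it, and define matrices
\[
B_{xj}=J(x,y_j),\quad Z_{xj}=\sqrt{\lambda_xv}\,B_{xj},\quad
G=(Z^{\mathsf T}Z)^{1/2}+vI,\quad
\Sigma^\pm=\begin{pmatrix}vBG^{-1}B^{\mathsf T}&\pm B\\
\pm B^{\mathsf T}&G/v\end{pmatrix}.
\]
The matrices $\Sigma^\pm$ are indexed by $\Y\sqcup[r]$, and they are positive
semidefinite because their Schur complements vanish. Their diagonals satisfy
\[
(vBG^{-1}B^{\mathsf T})_{xx}\leq\sum_jB_{xj}^2\leq5\ell,\qquad
\frac{G_{jj}}v\leq1+\frac{\sqrt{(Z^{\mathsf T}Z)_{jj}}}v
\leq1+\frac{\sqrt{vw}}v\leq3.
\]
After scaling rows and columns by the square roots of the weights
$\nu^0=\lambda\oplus(v,\ldots,v)$, the blocks of $\Sigma^\pm$ become
$ZG^{-1}Z^{\mathsf T}$, $\pm Z$, $\pm Z^{\mathsf T}$, and $G$. The Frobenius
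norm of $Z$ is at most $\sqrt{rvw}\leq\sqrt2$. Comparing singular values, the
same bound holds for $ZG^{-1}Z^{\mathsf T}$, while $G$ has Frobenius norm at
most $\sqrt2+v\sqrt r\leq2\sqrt2$. Hence $\|\Sigma^\pm\|_\nu\lesssim1$
whenever $0\leq\nu\leq\nu^0$.

Take $\nu=(\lambda-z\one_S\lambda)\oplus(zv,\ldots,zv)$. The map
$\Y\sqcup[r]\to\Y$ that fixes $\Y$ and sends $j$ to $y_j$ pushes $\nu$
forward to $\lambda_z$. The composition $\widetilde F$ of $F$ with this
push-forward is again the transform of a function bounded by $1$, and
$|\widetilde F|\leq\delta$ on the orthant. Apply \eqref{gauss} to
$\widetilde F$, $\nu$, and $\Sigma^\pm/(C\ell)$, with $\ell$ increased by a
constant factor. This gives
\[
4|\Xi(z)|=\bigl|\langle\Sigma^+-\Sigma^-,
\partial^2\widetilde F(\nu)\rangle_\nu\bigr|\lessapprox\delta.
\]
Thus $|\phi|\lessapprox\delta$ on $[0,1/2]$, and Lemma~\ref{markov} proves
the claim.

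\emph{Step 4: the case $t=2$.} Put $\kappa=\|D\|_\lambda$. By \eqref{rows},
we may assume that $\kappa$ exceeds both maxima there. Then
$\rho(x)=\|D(x,\cdot)\|_\lambda^2/\kappa^2$ satisfies $\rho\leq1$ and
$\sum_x\lambda_x\rho(x)=1$. For the $O(\ell)$ powers of two $w$ in
$[1/(2|\lambda|),1]$, put
\[
S_w=\{w/2<\rho\leq w\},\qquad
J_w(x,y)=\kappa^{-1}D(x,y)\,\one\{\rho(x)\leq w,\ y\in S_w\}.
\]
We have $\lambda(S_w)\leq2/w$, and $J_w$ satisfies \eqref{block}. Points
outside $\bigcup_wS_w$ have $\rho<1/(2|\lambda|)$, so pairs of such points
carry at most half of $\|D\|_\lambda^2$. By symmetry, the remaining pairs
with $\rho(x)\leq\rho(y)$ carry at least a quarter. Step~3 gives
$\kappa/4\leq\sum_w\langle J_w,D\rangle_\lambda\lessapprox\delta$.

\emph{Step 5: higher orders.} Apply the case $t=2$ to
$\partial_{x_3}\cdots\partial_{x_t}F$, as Step~1 permits. Squaring and
integrating over $x_3,\ldots,x_t$ gives
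$\|\partial^tF(\lambda)\|_\lambda^2\lessapprox\delta^2|\lambda|^{t-2}$.
\end{proof}

\subsection{Averaging a kernel with small mean}

\begin{proposition}[Bias gives a strong bound]\label{coupling}
Fix $a>0$. Let $h$ be a kernel of order $n\geq8$ with $\norm h\leq1$ and
$\norm{\Pi_h}\lesssim n^{-a}$, and put $M=\lceil8n^{1+\beta(a)}\rceil$. Then
\[
\sup_p\E_p(U_Mh)^2\lesssim n^{-2a}(\log n)^{C},
\]
where $C$ depends only on $a$.
\end{proposition}

\begin{proof}
Let $\hat p$ be the empirical distribution of $R=\lceil M^2n^{2a}\rceil$
rolls. Sampling $M$ times from $\hat p$ repeats an index with probability at
most $M^2/R$. So $\E_p(U_Mh)^2$ is within $n^{-2a}$ of the average of
$\E_{\hat p}(U_Mh)^2$, and we may assume that $p$ lives on a set $\Y$ of at
most $R$ points.

View $\xi\in\mathbb N_0^\Y$ as a sample of size $|\xi|$. Let $c(\xi)$ be the
value of $U_{|\xi|}h$ on it if $|\xi|\geq n$, and $0$ otherwise. The
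transform of $c$ is
$F(\mu)=\PP(\Poi(|\mu|)\geq n)\,\Pi_h(\mu/|\mu|)$, so
$|F|\lesssim n^{-a}$ on the orthant. Put $\lambda=2np$ and $L=n^{\beta(a)}$.
Draw $\xi'$ from $\Poi(L\lambda)$, and form $\xi$ by keeping each point with
probability $1/L$. The function $V=\E[c(\xi)\mid\xi']$ has transform
$F(\cdot/L)$. By \eqref{fock},
\[
\E V^2=\sum_{t\geq0}L^{-t}W_t,\qquad
W_t=\frac{\|\partial^tF(\lambda)\|_\lambda^2}{t!},\qquad \sum_tW_t\leq1.
\]
The terms with $t>2a/\beta(a)$ sum to at most $n^{-2a}$. For each of the
remaining terms, use Proposition~\ref{level} with $\ell\asymp\log n$. Up to a
power of $\log n$, it bounds $W_t$ by $n^{-2a}$ when $t\leq2$. When $t\geq3$,
it gives, up to such a power,
\[
L^{-t}W_t\lesssim L^{-t}\min\{1,n^{t-2-2a}\}
=n^{-2a}\,n^{\min\{2a,t-2\}-t\beta(a)}\leq n^{-2a},
\]
by the definition of $\beta(a)$.

Finally, $V$ equals $\PP(|\xi|\geq n\mid\xi')$ times the value of
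$U_{|\xi'|}h$ on $\xi'$. The first factor depends only on $|\xi'|$.
Monotonicity of $\E_p(U_mh)^2$ in $m$ and Jensen's inequality give
\[
\E V^2\geq\PP(|\xi'|\leq M,\ |\xi|\geq n)^2\,\E_p(U_Mh)^2
\geq\tfrac14\,\E_p(U_Mh)^2.
\]
Here $\PP(|\xi'|>M)\leq1/4$ by Markov's inequality, and
$\PP(|\xi|<n)\leq2/n\leq1/4$ by Chebyshev's.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Choose $[0,1]$-valued kernels $g_j$ of order $2^j$ with
$\norm{f-\Pi_{g_j}}\lesssim2^{-aj}$, and put $h_j=g_j-g_{j-1}$. Then
$f=\Pi_{g_2}+\sum_{j\geq3}\Pi_{h_j}$. Proposition~\ref{coupling} replaces
$h_j$ by a kernel with the same mean, of order
$M_j\asymp2^{(1+\beta(a))j}$ and bounded by $1$. Its mean absolute value is
$O(M_j^{-q_*(a)}(\log M_j)^C)$, uniformly in $p$. Rounding the orders up to
powers of two gives condition (iii) of Theorem~\ref{strong} with $q=q_*(a)$.
\end{proof}

\section{Matching lower bounds}\label{lower}

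Fix an integer $t\geq3$, on which constants may depend, and let $r$ be large.
Identify $\X_r=[t]\times[r]\times\{\pm1\}$ with a subset of $\mathbb N$. For
$x=(x^1,\ldots,x^t)$ with $x^b\in\{\pm1\}^r$, let $p_x$ be uniform on the
$tr$ faces $(b,i,x^b_i)$. A roll of $p_x$ reveals $x$ at a uniformly random
position.

Call a $t$-linear form $T$ on $\mathbb R^r$ \emph{tame} if
$|T(z^1,\ldots,z^t)|\leq K\sqrt r\prod_b\|z^b\|_2$. We choose the constant
$K=K(t)$ so that a form with independent standard Gaussian coefficients
satisfies this bound, with $K-1$ in place of $K$, with probability tending to
one. This is possible by a union bound over nets of size $e^{O(r)}$ in the
unit sphere. Put
\[
H(x)=r^{-t/2}T(x^1,\ldots,x^t),\qquad \tau_r=r^{1-1/t}.
\]
We extend $r^{-1/2}H$ to a bounded polynomial that is easy to approximate,
and then show that exact simulation of it is governed by the scale $\tau_r$.

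\subsection{A bounded polynomial}

\begin{lemma}\label{hard}
For every tame $T$ there is a polynomial $P$ on $\Delta(\mathbb N)$, of
degree $O(\sqrt r)$ and with $\norm P\lesssim1$, having the following
properties.
\begin{enumerate}
\item[(a)] $P(p)=0$ if $p(\X_r)=0$, and $P(p_x)=\gamma_rr^{-1/2}H(x)$, where
$\gamma_r\asymp1$ is positive and independent of $x$.
\item[(b)] For $\sqrt r\leq n\leq r$, it has a kernel $c$ of order
$3t\lceil n\rceil$ with $\norm c\lesssim r^{t/2}$ and
$\sup_p\E_pc^2\lesssim1+r^{t-1}/n^t$.
\item[(c)] For each fixed $A$, we have $E_k(P)\lesssim r^{-A}$ for some
$k\lesssim r^{1/3}\log r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Merge all faces outside $\X_r$ into one, and put
$\Lambda=\max\{1,r\|p\|_2^2\}$. Define
\[
z^b_i=p_{b,i,1}-p_{b,i,-1},\qquad w^b_i=p_{b,i,1}+p_{b,i,-1},\qquad
Q(p)=r^{(t-1)/2}T(z^1,\ldots,z^t).
\]
Then $|Q|\lesssim\Lambda^{t/2}$ and $Q(p_x)=t^{-t}r^{-1/2}H(x)$. Let
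$\chi(p)$ be the probability that $m=\lceil\sqrt r\rceil$ rolls are all
distinct. The number of coinciding pairs has mean $\mu\asymp r\|p\|_2^2$ and
variance at most $\mu+m^3\|p\|_3^3\lesssim\mu+\mu^{3/2}$. Chebyshev's
inequality gives $\chi\lesssim\Lambda^{-1/2}$. Also $\chi(p_x)\geq1/2$, and
this value does not depend on $x$. So $P=Q\chi^{2t}$ is bounded, has degree
$O(\sqrt r)$, and satisfies (a).

For (b), we may take $n$ to be an integer. Estimate each $z^b$ by its
empirical version $\hat z^b$ in a separate batch of $n$ rolls, and let
$\widehat Q$ be the resulting unbiased estimate of $Q$. It is bounded by
$Kr^{t/2}$. In the semidefinite order,
$\E\,\hat z^b(\hat z^b)^{\mathsf T}\preceq
z^b(z^b)^{\mathsf T}+n^{-1}\operatorname{diag}(w^b)$. Hence
\[
\E_p\widehat Q^2\leq r^{t-1}\sum_{I\subseteq[t]}n^{-|I|}
\sum_{(i_b)_{b\in I}}\Bigl(\prod_{b\in I}w^b_{i_b}\Bigr)
T\bigl((e_{i_b})_{b\in I},(z^b)_{b\notin I}\bigr)^2 .
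\]
The term $I=\varnothing$ is $O(\Lambda^t)$. If $|I|=1$, the inner sum is
$O(r\|p\|_2^{2t-1})$, by tameness and $\max_iw^b_i\leq2\|p\|_2$. The term is
then $O(\Lambda^t\sqrt r/n)=O(\Lambda^t)$. If $|I|=u\geq2$, fix all but two
indices. What remains of $T$ is a matrix $B$ with
$\|B\|_{\rm op}\lesssim\sqrt r\,\|p\|_2^{t-u}$, and
\[
\sum_{i,j}w_iw'_jB_{ij}^2\leq\frac12\sum_{i,j}(w_i^2+w_j'^2)B_{ij}^2
\leq2\|p\|_2^2\|B\|_{\rm op}^2 .
\]
The weights of the fixed indices sum to at most one. So this term is
$O(\Lambda^tr^{u-1}/n^u)=O(\Lambda^tr^{t-1}/n^t)$. Let $c$ be $\widehat Q$
times the indicator that each of $2t$ further batches of $m$ rolls is free of
repetitions. Since $\chi^{2t}\lesssim\Lambda^{-t}$, this proves (b).

For (c), Ambainis's quantum algorithm~\cite{ambainis} decides whether $m$
items are distinct with $O(m^{2/3})$ queries and bounded error. Repeating it
$O(\log r)$ times reduces the error to $r^{-A-t}$. By \cite{beals}, its
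acceptance probability is a polynomial in the indicators $\one\{X_i=v\}$, of
degree at most twice the number of queries. Taking expectations gives a
$[0,1]$-valued polynomial $\tilde\chi(p)$ of degree $O(r^{1/3}\log r)$ with
$\norm{\chi-\tilde\chi}\leq r^{-A-t}$. As $\norm Q\lesssim r^{t/2}$, the
polynomial $Q\tilde\chi^{2t}$ proves (c).
\end{proof}

\subsection{A dual function}
Let $T$ now have independent standard Gaussian coefficients. In this
subsection, $\E_T$ averages over $T$, while $\E_x$, norms, and inner products
refer to uniform $x$. Put
\[
\alpha=2^{-t}\sqrt r,\qquad
\psi(x)=e^{-\alpha^2/2}\sinh(\alpha H(x)),\qquad
\psi_S=\E_x[\psi\mid x_S]\quad(S\subseteq[t]\times[r]).
\]
Note that $\psi H\geq0$, and that $\E_x\psi=0$ since $\psi$ is odd in $x^1$.

\begin{lemma}\label{dual}
For large $r$ and every $S$,
\begin{gather}
\E_T\bigl[\one\{T\text{ tame}\}\,\E_x|\psi|\one\{|H|\geq\alpha/2\}\bigr]
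\geq\tfrac14,\qquad
\E_T\E_x|\psi|\one\{|H|<\alpha/2\}\leq e^{-\alpha^2/8},\label{mass}\\
\E_T\|\psi_S\|_1\lesssim\min\{1,(|S|/\tau_r)^{t/2}\}.\label{hidden}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $x$, the variable $H(x)$ is standard Gaussian. Tilting the law of
$T$ by $e^{\alpha H(x)-\alpha^2/2}$ adds a rank-one form of norm
$\alpha\leq\sqrt r$ to $T$ and shifts $H(x)$ by $\alpha$. Under the tilted
law, with probability tending to one, $T$ is tame and $H(x)\geq\alpha/2$. On
that event $\psi\geq\frac13e^{\alpha H-\alpha^2/2}$, which gives the first
bound in \eqref{mass}. The inequality
$|\psi|\leq e^{-\alpha^2/2}\cosh(\alpha H)$ and the same tilting give the
second bound, and also $\E_T\|\psi_S\|_1\leq\E_T\|\psi\|_1\leq1$.

Suppose $|S|\leq\tau_r$, and put $\rho=|S|/r$, so that
$r\rho^t=(|S|/\tau_r)^t\leq1$. Let $x,y$ be uniform sign arrays that agree on
$S$ and are otherwise independent. The overlaps
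$R_b=r^{-1}\sum_ix^b_iy^b_i$ are independent, and $H(x)$ and $H(y)$ have
covariance $R=R_1\cdots R_t$. A Gaussian integration gives
\[
\E_T\|\psi_S\|_2^2=\E\sinh(\alpha^2R).
\]
The number $r^j\E R_b^j$ counts the $j$-tuples in which every index $i$ with
$(b,i)\notin S$ occurs an even number of times. For odd $j$, such a tuple has
an entry with $(b,i)\in S$, and deleting that entry leaves a tuple of the
same kind. Thus $0\leq\E R_b^j\leq j\rho\,\E R_b^{j-1}$, and
\[
\E\sinh(\alpha^2R)\leq\alpha^2\rho^t\sum_{j\text{ odd}}
\frac{j^{t-1}\,\E(\alpha^2R)^{j-1}}{(j-1)!}
\lesssim r\rho^t\,\E\cosh(2\alpha^2R).
\]
We have $|R_b|\leq\rho+|Z_b|$, where $rZ_b$ is a sum of at most $r$
independent signs. By the arithmetic--geometric mean inequality,
\[
2\alpha^2|R|\leq\frac{2\alpha^2}t\sum_b|R_b|^t
\leq2^{-t}\Bigl(r\rho^t+\sum_brZ_b^2\Bigr).
\]
Since $\E e^{rZ_b^2/8}\leq2$, the last expectation above is bounded. This
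proves \eqref{hidden}.
\end{proof}

\begin{lemma}\label{obstruction}
Let $0<q<t/2$. For every large $r$ there is a tame $T$ with the following
property. If an oblivious enterprise satisfies
$\PP(N>n)\leq C(1+n)^{-q}$ and outputs $1$ with probability
$\frac12+\gamma r^{-1/2}H(x)$ on every $p_x$, then
$|\gamma|\lesssim C\tau_r^{-q}$.
\end{lemma}

\begin{proof}
Let $S_n$ be the set of positions revealed by $n$ rolls of $p_x$; its law
does not depend on $x$. Let $d_n$ be the average of $\|\psi_{S_n}\|_1$ over
$S_n$. Then $d_0=0$ and $d_n$ is nondecreasing. Put
$D=\sum_{j\geq0}2^{-qj}d_{2^j}$. Since $q<t/2$, \eqref{hidden} gives
$\E_TD\lesssim\tau_r^{-q}$. By \eqref{mass},
$\E_T[\one\{T\text{ tame}\}\langle\psi,H\rangle]\geq\alpha/8$. Hence, for a
small constant $\kappa>0$, some tame $T$ satisfies
$\langle\psi,H\rangle>\kappa\sqrt r\,\tau_r^qD$.

Given the auxiliary randomness and the revealed positions, the output of the
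enterprise is a function of $x_{S_N}$ bounded by $1$. Pairing the output
probability with $\psi$ gives
\[
|\gamma|r^{-1/2}\langle\psi,H\rangle\leq\E\,d_N
\leq\sum_{j\geq0}\PP(N>2^{j-1})\,d_{2^j}\lesssim CD.
\]
The choice of $T$ completes the proof.
\end{proof}

\subsection{Assembling the examples}
Fix $0<q'<t/2$. Put $r_j=2^j$, place disjoint copies of the sets $\X_{r_j}$
in $\mathbb N$, and let $P_j$ be the polynomial of Lemma~\ref{hard} for the
form that Lemma~\ref{obstruction} provides with exponent $q'$. For summable
$\delta_j>0$ and large $j_0$, the function
\begin{equation}\label{assembled}
f=\frac12+\sum_{j\geq j_0}\delta_jP_j
\end{equation}
takes values in $[1/4,3/4]$. On inputs supported in $\X_{r_j}$, only the
$j$th term is present. So if $\delta_j\tau_{r_j}^{q'}\to\infty$, then no
oblivious enterprise for $f$ has tail exponent $q'$. By Theorem~\ref{strong},
no enterprise at all has a tail exponent $q>q'$.

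\begin{proof}[Proof of Theorem~\ref{cubic}(ii)]
Choose $q'\in(s/3,q)$, and then $t\geq3$ with $t>2q'$ and $q'(1-1/t)>s/3$.
Put $k_j=r_j^{1/3}\log^2r_j$ and $\delta_j=k_j^{-s}$, so that
$\delta_j\tau_{r_j}^{q'}\to\infty$. To bound $E_k(f)$, keep the terms of
\eqref{assembled} with $r_j\leq k$, which have degree at most $k$ when $j_0$
is large. Approximate those with $k_j\leq k<r_j$ to within $O(r_j^{-s})$,
using Lemma~\ref{hard}(c). Drop those with $k_j>k$. The errors form two
geometric tails, each of size $O(k^{-s})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $t$ attain the maximum in \eqref{qstar}; then $t>2a>2q_*(a)$. Put
\[
n_j=r_j^\theta,\qquad \theta=\max\Bigl\{\frac12,\frac{t-1}{t+2a}\Bigr\}<1.
\]
Then $r_j^{t-1}/n_j^t\leq n_j^{2a}$ and $\tau_{r_j}=n_j^{1+\beta(a)}$. Choose
$q'$ with $q_*(a)<q'<\min\{q,t/2\}$. Choose $\eta>0$ so small that
$b:=(a+2\eta)(1+\eta)<q'(1+\beta(a))$, and put $\delta_j=n_j^{-b}$. Then
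$\delta_j\tau_{r_j}^{q'}\to\infty$, so it remains to bound $\bias_n(f)$.

By Lemma~\ref{hard}(b), $\delta_jP_j$ has a polynomially bounded kernel of
order $m_j\asymp n_j$, with mean absolute value
$O(n_j^{a-b})=O(n_j^{-2\eta})$. Proposition~\ref{flatten} gives a kernel
$c_j'$ of order $M_j\asymp n_j^{1+\eta}$ and norm $O(n_j^{-\eta})$, whose
mean is within $O(n_j^{-3a})$ of $\delta_jP_j$. Lemma~\ref{inversion} gives
an exact kernel $c_j''$ for $\delta_jP_j$, of order $m_j^3$ and norm
$O(\delta_j)$.

Given $n$, represent the $j$th term of \eqref{assembled} by $c_j''$ if
$m_j^3\leq n$. Otherwise use $c_j'$ if $M_j\leq n$, and $0$ if not. For large
$j_0$, the sum of these kernels and $1/2$ takes values in $[0,1]$. Therefore
\[
\bias_n(f)\lesssim\sum_{m_j^3>n}n_j^{-3a}+\sum_{M_j>n}n_j^{-b}
\lesssim n^{-a}.\qedhere
\]
\end{proof}

\section{Consequences for expected cost and query complexity}
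\label{consequences}

\begin{proof}[Proof of Corollary~\ref{thresholds}]
A tail exponent above $1$ gives a uniformly bounded mean, and a uniformly
bounded mean gives tail exponent $1$. So (i) follows from
Theorem~\ref{main} and $q_*(8/5)=1$.

If $a>2/3$, take an oblivious enterprise with tail exponent $q>1/2$. Let
$\pi_j\lesssim2^{-qj}$ be the probability that $2^{j-1}<N\leq2^j$, with
$N\leq1$ for $j=0$. Following~\cite{rhee}, select $j$ with probability
$w_j\propto2^{-(q+1/2)j}$. Run the enterprise conditioned on that block, and
return $Z=\pi_jY/w_j$; if $\pi_j=0$, return $0$. This estimator is unbiased.
Its second moment and expected cost are both
$O(\sum_j2^{(1/2-q)j})=O(1)$.

Conversely, suppose an unbiased estimator has $\sup_p\E_p(Z^2+N)<\infty$. Let
$B_j$ be the event $2^{j-1}<\max\{N,Z^2\}\leq2^j$, omitting the lower bound
for $j=0$. Put $c_j=\E[Z\one_{B_j}\mid X_1,\ldots,X_{2^j}]$. Then
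$f=\sum_j\Pi_{c_j}$ and $\norm{c_j}\leq2^{j/2}$. The Cauchy--Schwarz and
Markov inequalities give $\E_p|c_j|\lesssim2^{-j/2}$. By
Theorem~\ref{strong}, $f$ has enterprises with every tail exponent below
$1/2$. If $a<2/3$, then $q_*(a)<1/2$, and Theorem~\ref{main}(ii) supplies an
$f$ for which this fails.
\end{proof}

The same polynomials give a separation in query complexity. Let $\Phi$ be a
partial $\{\pm1\}$-valued function on strings over a finite alphabet, and let
$R(\Phi)$ be its randomized query complexity with error $1/3$. Let
$\widetilde{\deg}(\Phi)$ be the least degree of a polynomial in the
indicators $\one\{w_i=v\}$ that is bounded by $1$ on all strings $w$ and is
within $1/3$ of $\Phi$ on its domain.

\begin{corollary}[A cubic separation]\label{degree}
For every $\eta>0$ there are functions $\Phi$, invariant under all
permutations of the input positions, with $R(\Phi)$ arbitrarily large and
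$R(\Phi)\geq\widetilde{\deg}(\Phi)^{3-\eta}$.
\end{corollary}

\begin{proof}
Let $n=\lfloor\kappa\tau_r\rfloor$ for a small constant $\kappa>0$, and let
$S$ be a uniform $n$-element set of positions. By Lemma~\ref{dual}, some tame
$T$ satisfies
\begin{equation}\label{witness}
\tfrac13\E_x|\psi|\one\{|H|\geq\alpha/2\}-\E_x|\psi|\one\{|H|<\alpha/2\}
>\E_S\|\psi_S\|_1.
\end{equation}
The domain of $\Phi$ consists of all orderings of the $tr$ triples
$(b,i,x^b_i)$, for those $x$ with $|H(x)|\geq\alpha/2$. Its value is the sign
of $H(x)$.

Evaluate the approximant of Lemma~\ref{hard}(c) at the empirical distribution
of the string. The result is $O(1)$ on all strings. On the domain it has the
sign of $\Phi$ and is bounded away from zero. Composing it with a fixed
univariate polynomial gives $\widetilde{\deg}(\Phi)\lesssim r^{1/3}\log r$.

Suppose an algorithm computes $\Phi$ with $n$ queries, which we may take to
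be distinct. Let $g(x)$ be its mean output on a uniformly random ordering of
the triples of $x$. The algorithm sees $x$ only on a uniform set $S$, so
$\langle\psi,g\rangle$ is at most the right side of \eqref{witness}.
Correctness makes it at least the left side, a contradiction. Hence
$R(\Phi)\gtrsim r^{1-1/t}$, and it suffices to take $t>3/\eta$.
\end{proof}

By the quadratic bound of~\cite{huang}, the quantum query complexity of these
permutation-invariant functions is at least a constant times
$\widetilde{\deg}(\Phi)^{(3-\eta)/2}$.

\section*{AI disclosure}
This manuscript, including its proofs, was produced by Claude, an AI system.

\end{document}
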